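\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[a4paper,lmargin=3cm,rmargin=3cm,tmargin=4cm,bmargin=4cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nm}[1]{\lVert #1 \rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\free}[1]{\mathcal{F}(#1)}
\newcommand{\Lipo}[1]{\textnormal{Lip}_0(#1)}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}
\numberwithin{equation}{section}

\title[Free spaces over compact metrisable spaces and the MAP]{Lipschitz-free
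spaces over arbitrary compact metrisable spaces and the metric approximation
property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a compact metrisable space. We give a short, elementary proof that
the Lipschitz-free space $\free{T,d}$ has the metric approximation property for
a residual set of compatible metrics $d$ on $T$, with respect to the topology of
uniform convergence. Talimdjioski proved this for strongly countable-dimensional
$T$. Our argument needs no assumption on the dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sect_intro}

Let $(M,d)$ be a metric space with a base point $x_0$. The Lipschitz functions
$f\colon M\to\R$ with $f(x_0)=0$, normed by their Lipschitz constants, form a
Banach space $\Lipo{M}$. Each $x\in M$ gives an evaluation functional
$\delta_x\in\Lipo{M}^*$, and the \emph{Lipschitz-free space} $\free{M}$, or free
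space for short, is the closed subspace spanned by these functionals. Up to
linear isometry it is independent of $x_0$. Our general reference is Weaver's
book \cite{weaver}.

A Banach space has the \emph{approximation property} (AP) if its identity
operator can be approximated, uniformly on compact sets, by finite-rank
operators. It has the \emph{metric approximation property} (MAP) if these
operators can be taken of norm at most $1$. The study of such properties in free
spaces goes back to \cite{godefroykalton,kalton}, and a recent overview is given
in \cite[Section 2.3]{smith}. For compact $M$ both extremes occur. Dalet
\cite{dalet} showed that $\free{M}$ has the MAP if $M$ is countable, whereas
Godefroy and Ozawa \cite{godefroyozawa} found a compact $M$ for which $\free{M}$
fails the AP. Such an $M$ can even be homeomorphic to the Cantor set \cite{hlp}.

It is therefore natural to ask which behaviour is typical. Given a non-empty
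compact metrisable space $T$, let $\cM^T\subseteq C(T^2)$ consist of the metrics
that induce the topology of $T$. In the topology given by the supremum norm,
$\cM^T$ is completely metrisable \cite[Proposition 2.1]{st}. Following
\cite{st,talim}, we write
\begin{align*}
	\cA^{T,1} &= \{d\in\cM^T : \free{T,d}\text{ has the MAP}\},\\
	\cA^T_f &= \{d\in\cM^T : \free{T,d}\text{ fails the AP}\}.
\end{align*}

Godefroy \cite[Problem 6.6]{godefroysurvey} asked whether $\cA^T_f$ is residual
when $T$ is the Cantor set. Talimdjioski \cite{talimcantor} showed that, on the
contrary, $\cA^{T,1}$ is residual in that case. Smith and Talimdjioski \cite{st}
extended this to zero-dimensional spaces. They also proved that $\cA^{T,1}$ is
always dense, and that $\cA^T_f$ is dense if $T$ is uncountable. The closest
predecessor of this paper is \cite[Theorem 1.1]{talim}, which states that
$\cA^{T,1}$ is residual if $T$ is \emph{strongly countable-dimensional}, that
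is, a countable union of closed sets of finite covering dimension. We give a
simpler proof of that theorem, which also shows that the hypothesis on the
dimension can be dropped.

\begin{theorem}\label{thm:main}
For every compact metrisable space $T$, the set $\cA^{T,1}$ is residual in
$\cM^T$, and hence $\cA^T_f$ is meager in $\cM^T$.
\end{theorem}

As far as we know, this is new for spaces that are not strongly
countable-dimensional, such as the Hilbert cube.

The proof in \cite{talim} first treats finite-dimensional $T$, using extension
operators whose norms are controlled by the order of a cover, and then proceeds
by transfinite induction. To pass from bounded approximation to the MAP, it
shows that the typical metric is purely 1-unrectifiable, and applies the duality
theorem of \cite{agpp} together with a theorem of Grothendieck. We need none of
these steps. The only non-trivial fact about free spaces that we use is their
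universal property.

We do keep the Baire category scheme of \cite[Section 3]{talim}: a given metric
is perturbed by means of a partition of unity (see also \cite[Lemma 2.6]{st}),
and an operator is built for every metric near the perturbed one. What is new is
the choice of perturbation. We take a partition of unity at scale $s^2$, and add
$3s$ to the distance between any two points at which one of its members differs
by more than a threshold $\theta$. In every nearby metric, the partition is then
almost constant at distances below $s$, while at distances above $s$ errors of
order $s^2$ are negligible. Since $\theta$ is chosen after the partition, it can
absorb the number of its members, so the order of the cover is irrelevant.
Flattening functions by enlarging small distances is a familiar device in the
theory of gauges and little Lipschitz spaces; see \cite{kalton} and
\cite[Chapter 4]{weaver}.

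Section~\ref{sect_anc} fixes the notation and proves two standard lemmas.
Section~\ref{sect_main} contains the perturbation argument and the proof of
Theorem~\ref{thm:main}.

\section{Notation and preliminary results}\label{sect_anc}

We write $\nm{\cdot}_\infty$ for the supremum norm, $\Lip(\psi)$ for the
Lipschitz constant of a map $\psi$, and $\diam_d(M)$ for the diameter of
$(M,d)$. In $\free{M}=\free{M,d}$ we have $\delta_{x_0}=0$ and
$\nm{\delta_x-\delta_y}=d(x,y)$. The universal property
\cite[Theorem 3.6]{weaver} says that if $X$ is a Banach space and
$\psi\colon M\to X$ is Lipschitz with $\psi(x_0)=0$, then there is a linear
operator $P\colon\free{M}\to X$ with $\nm{P}=\Lip(\psi)$ and $P\delta_x=\psi(x)$
for all $x\in M$.

\begin{definition}
Let $\epsilon>0$. An \emph{$\epsilon$-approximation} of $(M,d)$ is a map $\psi$
from $M$ into a finite-dimensional subspace of $\free{M,d}$ such that
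\[
	\Lip(\psi)\leq 1+\epsilon
	\qquad\text{and}\qquad
	\nm{\psi(x)-\delta_x}\leq\epsilon\quad\text{for all }x\in M.
\]
\end{definition}

The first lemma is the usual way of obtaining finite-rank operators on a free
space; compare \cite[Theorem 5.3]{godefroykalton} and
\cite[Theorem 3.2]{godefroysurvey}.

\begin{lemma}\label{lm:criterion}
If $(M,d)$ has a $\frac1n$-approximation $\psi_n$ for every $n\in\N$, then
$\free{M,d}$ has the MAP.
\end{lemma}

\begin{proof}
The universal property, applied to $\psi_n-\psi_n(x_0)$, gives a finite-rank
operator $P_n$ on $\free{M,d}$ with $\nm{P_n}\leq1+\frac1n$ and
$\nm{P_n\delta_x-\delta_x}\leq\frac2n$ for all $x$. The operators
$\frac{n}{n+1}P_n$ have norm at most $1$ and converge to the identity at each
$\delta_x$. They therefore converge to it pointwise on $\free{M,d}$, and
uniformly on compact sets.
\end{proof}

The second lemma is a quantitative form of the known fact that uniformly
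continuous functions can be uniformly approximated by functions that are
`Lipschitz in the small'; see \cite[Theorem 1]{gj} and
\cite[Theorem 5.6]{gutev}. Its proof, for which we claim no novelty, uses a
local version of the Pasch--Hausdorff envelope.

\begin{lemma}\label{lm:smoothing}
Let $s,\theta>0$, and suppose that $\lambda\colon M\to\R$ satisfies
$|\lambda(x)-\lambda(y)|\leq\theta$ whenever $d(x,y)\leq2s$. Then there is
$\mu\colon M\to\R$ such that $\nm{\mu-\lambda}_\infty\leq\theta$ and
\[
	|\mu(x)-\mu(y)|\leq\tfrac{\theta}{s}\,d(x,y)
	\quad\text{whenever } d(x,y)\leq s.
\]
\end{lemma}

\begin{proof}
Put
\[
	\mu(x)=\inf\big\{\lambda(z)+\tfrac{\theta}{s}\,d(x,z) :
	z\in M,\ d(x,z)\leq2s\big\}.
\]
Then $\lambda(x)-\theta\leq\mu(x)\leq\lambda(x)$. A point $z$ with
$s<d(x,z)\leq2s$ contributes a value greater than $\lambda(x)$, so the infimum
is unchanged if we admit only those $z$ with $d(x,z)\leq s$. If $d(x,y)\leq s$,
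then each such $z$ satisfies $d(y,z)\leq2s$, whence
\[
	\mu(y)\leq\lambda(z)+\tfrac{\theta}{s}\,d(y,z)
	\leq\lambda(z)+\tfrac{\theta}{s}\,d(x,z)+\tfrac{\theta}{s}\,d(x,y).
\]
Taking the infimum over $z$ gives $\mu(y)\leq\mu(x)+\frac{\theta}{s}d(x,y)$, and
the roles of $x$ and $y$ can be exchanged.
\end{proof}

\section{Compact metrisable spaces}\label{sect_main}

Throughout this section, $T$ is a compact metrisable space with base point
$x_0$. The theorem will follow at once from the next proposition.

\begin{proposition}\label{prop:main}
Let $d\in\cM^T$ and $s\in(0,1)$. There is $\bar d\in\cM^T$ with
$\nm{\bar d-d}_\infty\leq3s$ such that $(T,e)$ has a $6s$-approximation for
every $e\in\cM^T$ with $\nm{e-\bar d}_\infty<s^2$.
\end{proposition}

\begin{proof}
By compactness, there are points $a_1,\ldots,a_k\in T$ and continuous functions
$\lambda_1,\ldots,\lambda_k\colon T\to[0,1]$ such that $\sum_i\lambda_i=1$ and
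\begin{equation}\label{eq:support}
	d(x,a_i)<s^2\quad\text{whenever }\lambda_i(x)>0.
\end{equation}
Define
\[
	\theta=\frac{s^2}{k(\diam_d(T)+4)},\qquad
	\rho(x,y)=\max_i|\lambda_i(x)-\lambda_i(y)|,\qquad
	\bar d=d+3s\min\Big(1,\frac{\rho}{\theta}\Big).
\]
As $\rho$ is a continuous pseudometric, $\bar d$ is a continuous metric with
$d\leq\bar d\leq d+3s$. In particular, $\bar d\in\cM^T$.

Let $e\in\cM^T$ satisfy $\nm{e-\bar d}_\infty<s^2$. Then
\begin{align}
	e(x,y)&\leq d(x,y)+3s+s^2 &&\text{for all }x,y\in T,\label{eq:upper}\\
	e(x,y)&\geq d(x,y)+3s-s^2 &&\text{whenever }\rho(x,y)>\theta.\label{eq:lower}
\end{align}
From now on, norms of vectors are taken in $\free{T,e}$. By \eqref{eq:upper} we
have $\nm{\delta_{a_i}}=e(a_i,x_0)\leq\diam_d(T)+4$, so the choice of $\theta$
gives
\begin{equation}\label{eq:crude}
	\Big\lVert\sum_i c_i\delta_{a_i}\Big\rVert\leq\frac{s^2}{\theta}\max_i|c_i|
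	\quad\text{for all }c_1,\ldots,c_k\in\R.
\end{equation}

Consider first the map $\phi(x)=\sum_i\lambda_i(x)\delta_{a_i}$. By
\eqref{eq:support} and \eqref{eq:upper},
\begin{equation}\label{eq:close}
	\nm{\phi(x)-\delta_x}\leq\sum_i\lambda_i(x)\,e(a_i,x)\leq3s+2s^2\leq5s.
\end{equation}
We claim that
\begin{equation}\label{eq:coarse}
	\nm{\phi(x)-\phi(y)}\leq e(x,y)+4s^2\quad\text{for all }x,y\in T.
\end{equation}
If $\rho(x,y)\leq\theta$, the left-hand side is at most $s^2$ by
\eqref{eq:crude}. If $\rho(x,y)>\theta$, write $\phi(x)-\phi(y)$ as the convex
combination $\sum_{i,j}\lambda_i(x)\lambda_j(y)(\delta_{a_i}-\delta_{a_j})$.
Whenever $\lambda_i(x)\lambda_j(y)>0$, we can use \eqref{eq:upper},
\eqref{eq:support} and \eqref{eq:lower} in turn to obtain
\[
	\nm{\delta_{a_i}-\delta_{a_j}}\leq d(a_i,a_j)+3s+s^2
	\leq d(x,y)+3s+3s^2\leq e(x,y)+4s^2.
\]
This proves the claim.

It remains to correct $\phi$ at small distances. Since $3s-s^2>2s$, it follows
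from \eqref{eq:lower} that $\rho(x,y)\leq\theta$ whenever $e(x,y)\leq2s$. We may
therefore apply Lemma~\ref{lm:smoothing} to each $\lambda_i$ on the metric space
$(T,e)$. Call the resulting functions $\mu_i$, and put
\[
	\psi(x)=\sum_i\mu_i(x)\delta_{a_i}.
\]
The range of $\psi$ lies in the span of $\delta_{a_1},\ldots,\delta_{a_k}$. By
\eqref{eq:crude} we have $\nm{\psi(x)-\phi(x)}\leq s^2$ for all $x$, and so
$\nm{\psi(x)-\delta_x}\leq6s$ by \eqref{eq:close}. If $e(x,y)\leq s$, then
\eqref{eq:crude} and Lemma~\ref{lm:smoothing} give
\[
	\nm{\psi(x)-\psi(y)}\leq\frac{s^2}{\theta}\cdot\frac{\theta}{s}\,e(x,y)
	=s\,e(x,y).
\]
If $e(x,y)>s$, then \eqref{eq:coarse} gives
\[
	\nm{\psi(x)-\psi(y)}\leq\nm{\phi(x)-\phi(y)}+2s^2
	\leq e(x,y)+6s^2\leq(1+6s)\,e(x,y).
\]
Thus $\psi$ is a $6s$-approximation of $(T,e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\in\N$, let $\cB_n$ be the set of $e\in\cM^T$ such that $(T,e)$ has a
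$\frac1n$-approximation. Given $d\in\cM^T$ and $0<s\leq\frac{1}{6n}$,
Proposition~\ref{prop:main} provides an interior point $\bar d$ of $\cB_n$ with
$\nm{\bar d-d}_\infty\leq3s$. Hence the open set $\inter(\cB_n)$ is dense in
$\cM^T$. By Lemma~\ref{lm:criterion}, $\cA^{T,1}$ contains
$\bigcap_{n=1}^\infty\inter(\cB_n)$, and so it is residual. The set $\cA^T_f$ is
disjoint from $\cA^{T,1}$, and is therefore meager.
\end{proof}

\begin{remark}
The functions $\lambda_i$ may be chosen to be Lipschitz with respect to $d$. In
that case $\bar d$ is bilipschitz equivalent to $d$, so $\free{T,\bar d}$ fails
the AP if $\free{T,d}$ does. This is consistent with
Proposition~\ref{prop:main}, which yields an approximation of one prescribed
accuracy only. The MAP appears when the sets $\cB_n$ are intersected.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} and \cite[Theorem 1.2]{st} together show that $\cA^T_f$
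is both dense and meager in $\cM^T$ for every uncountable compact metrisable
space $T$. In particular, for such $T$ the set $\cA^{T,1}$ has empty interior,
so `residual' cannot be improved to `contains a dense open set'.
\end{remark}

\end{document}
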